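# A short proof of the Lu–Zhang theorem on 2D compressible flows with one slow variable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lu and Zhang proved that large data varying slowly in one direction generate global strong solutions of the 2D compressible Navier–Stokes equations, and that these solutions stay close to a family of planar flows. We derive their theorem, with its full error estimate, from Kanel's identity and one linear $H^1$ estimate. The proof needs less regularity, applies to every smooth pressure law with $p'>0$, and also controls the density error in $H^2$.

## 1. The result

Let $\mathbb T=\mathbb R/\mathbb Z$ and $\Omega=\mathbb T_x\times\mathbb R_y$. Assume $\mu>0$, $\nu:=\mu+\mu'>0$, and $p\in C^\infty(0,\infty)$ with $p'>0$. We study
$$
\rho_t+\operatorname{div}(\rho u)=0,\qquad \rho\dot u+\nabla p(\rho)=Lu:=\mu\Delta u+\mu'\nabla\operatorname{div}u, \tag{1}
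$$
where a dot denotes $\partial_t+u\cdot\nabla$. The data are
$$
(\rho,u)(0,x,y)=(\varsigma_0,\bar u_0)(x,\varepsilon y). \tag{2}
$$
Write $Y$ for the slow variable. We assume that, for some arbitrarily large $M$,
$$
\begin{gathered}
\varsigma_0\ge \frac1M,\qquad \sum_{j=0}^2\|\partial_Y^j(\varsigma_0-1,\bar u_0)\|_{(L^2\cap L^\infty)(\mathbb R;\,H^{4-j}(\mathbb T))}\le M,\\
\int_{\mathbb T}\varsigma_0\,dx=1,\qquad \int_{\mathbb T}\varsigma_0\bar u_0\,dx=0\qquad\text{for all }Y.
\end{gathered} \tag{H}
$$
The *planar flow* $(\eta,\bar u)(t,x,Y)$, with $\bar u=(w,\mathfrak w)$, is the solution of
$$
\eta_t+(\eta w)_x=0,\qquad \eta(w_t+ww_x)+p(\eta)_x=\nu w_{xx},\qquad \eta(\mathfrak w_t+w\mathfrak w_x)=\mu\mathfrak w_{xx} \tag{3}
$$
with data $(\varsigma_0,\bar u_0)(\cdot,Y)$. A *strong solution* is one for which $(\log\rho,u)\in C_tH^2$ and $u\in L^2_tH^3$ on compact time intervals.

**Theorem.** *Assume (H). Then (3) has a unique global strong solution for every $Y$. There are $\varepsilon_0,C>0$, depending only on $p,\mu,\mu',M$, such that for $0<\varepsilon\le\varepsilon_0$ the problem (1)–(2) has a unique global strong solution. The errors*
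$$
\varrho=\rho-\eta(t,x,\varepsilon y),\qquad R=u-\bar u(t,x,\varepsilon y)
$$
*satisfy*
$$
\sup_{t\ge0}\Big(\|(\varrho,R)\|_{H^2}^2+\|\dot R\|_{L^2}^2\Big)+\int_0^\infty\Big(\|\nabla(\varrho,R)\|_{H^1}^2+\|\dot R\|_{H^1}^2\Big)dt\le C\varepsilon. \tag{4}
$$

### Previous results

The best previous result for these data is the main theorem of Lu and Zhang [LZ, Theorem 1.2], and I know of no other proof of it. They take $p=a\rho^\gamma$ with $1\le\gamma\le2$, and assume (H) with $H^5$ in place of $H^{4-j}$. With $\omega=\operatorname{curl}R$, they prove for small $\varepsilon$ global existence and the bound
$$
\sup_t\|(\varrho,R,\nabla R,\dot R,\nabla\omega)\|_{L^2}^2+\sup_t\|\varrho\|_{L^\infty}^2+\int_0^\infty\|(\nabla R,\dot R,\nabla\omega,\nabla\dot R)\|_{L^2}^2\,dt\le C\varepsilon .
$$
This bound follows at once from (4), since $H^2(\Omega)\subset L^\infty$. (The pressure term in (3) has a misprinted sign in the arXiv version of [LZ].)

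The comparison with (3) is due to [LZ], following the incompressible work of Chemin and Gallagher [CG]. The data have energy of order $\varepsilon^{-1}$, so they lie outside the small-data theory, from Matsumura–Nishida [MN] to the recent work [XZ]. Exponential decay of large one-dimensional flows on an interval was proved by Straškraba and Zlotnik [SZ]. Li and Wang [LW] used $H^2$ energy estimates on the cylinder for planar rarefaction waves of small amplitude.

### What is new

The main contribution is the simpler proof. The theorem is also stronger in the three respects listed in the abstract.

The proof in [LZ] bounds the planar density from above and below by separate arguments. It then treats the derivatives of the planar flow case by case, over four sections and an appendix. Its two-dimensional part uses relative entropy, Hoff's material-derivative estimates, the effective viscous flux, $L^6$ bounds along trajectories, a refined Gagliardo–Nirenberg inequality, and a blow-up criterion. We replace all of this with three observations.

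1. Kanel's identity [K] gives both planar density bounds and exponential decay together. One linear estimate then handles all derivatives of the planar flow, and the two-dimensional error as well.
2. A direct $H^2$ estimate of the error would need a third $Y$-derivative of the data, which is not available. We instead estimate the error, its $x$-derivative, and the $y$-derivative of the *solution itself*. The last is small and solves an equation with no residual.
3. Because the planar flow decays, the ordinary physical energy of the error can replace the relative entropy.

The cross term in the linear estimate is the classical device of [MN]. Smallness of one derivative of the solution was exploited for incompressible flows in [LiuZ].

### The only quoted result

Besides elementary Sobolev calculus, we use only the classical short-time theory, in the following form.

**Local theory.** *For (1) on $\Omega$ and for (3) on $\mathbb T$, data with $(\log\rho,u)\in H^2$ generate a unique maximal strong solution. It is global if $\|(\log\rho,u)(t)\|_{H^2}$ stays bounded. On $\mathbb T$, data that are smooth in $x$ and in a parameter give solutions that are smooth in all variables as long as they exist.*

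This comes from the usual iteration between a linear transport equation and a linear parabolic system; see [MN], and [V] for the $H^2$ class. Local existence in this class on the cylinder is also the starting point of [LW, §3] and [LZ, §2].

## 2. Two energy estimates

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the $L^2$ norm and product, and $\|\cdot\|_k$ for the $H^k$ norm. The positive constants $C,\kappa,\alpha$, and those implicit in $\lesssim$ and $\simeq$, never depend on $t$, $Y$ or $\varepsilon$.

In this section the domain is $\Omega$ or $\mathbb T$. On $\mathbb T$ we set $\nabla=(\partial_x,0)$ and keep both velocity components, so that (1) becomes exactly (3).

The symbol of $-L$ has eigenvalues $\mu|\xi|^2$ and $\nu|\xi|^2$. Hence
$$
\mathfrak a(v):=\mu\|\nabla v\|^2+\mu'\|\operatorname{div}v\|^2\simeq\|\nabla v\|^2,\qquad \|Lv\|\simeq\|\nabla^2v\|.
$$
Also $\langle Lv,\nabla\sigma\rangle=\nu\langle\nabla\operatorname{div}v,\nabla\sigma\rangle$.

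Our unknown is $U=(q,u)$ with $q=\log\rho$. For $V=(\sigma,v)$ define
$$
P_UV=\big(\sigma_t+u\cdot\nabla\sigma+\operatorname{div}v,\ \ v_t+u\cdot\nabla v+p'(e^q)\nabla\sigma-e^{-q}Lv\big).
$$
Then (1) reads $P_UU=0$. With $c=p'(1)$, we have
$$
P_UV=P_0V+B(b(U),V),\qquad b(U)=\big(u,\ p'(e^q)-c,\ e^{-q}-1\big).
$$
Here $P_0$ has constant coefficients, $b(0)=0$, and $B$ is the bilinear map
$$
B(b,V)=\big(b_1\cdot\nabla\sigma,\ \ b_1\cdot\nabla v+b_2\nabla\sigma-b_3Lv\big).
$$
We measure sources $F=(f,g)$ and dissipation by
$$
\|F\|_*=\|f\|_1+\|g\|,\qquad D(V)^2=\|\nabla\sigma\|^2+\|\nabla v\|_1^2 .
$$

**The physical energy.** Put
$$
\mathcal H(U)=\int e^q\Big(\tfrac12|u|^2+\psi(q)\Big),\qquad \psi(q)=\int_0^q\big(p(e^s)-p(1)\big)e^{-s}\,ds\ge0 .
$$
If $P_UU=(f,g)$, then $\rho=e^q$ satisfies $\rho_t+\operatorname{div}(\rho u)=\rho f$. Multiplying the two equations by $\rho\psi'(q)=p(\rho)-p(1)$ and by $\rho u$ gives
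$$
\frac d{dt}\mathcal H(U)+\mathfrak a(u)=\int\rho\Big[\big(\tfrac12|u|^2+\psi+\psi'\big)f+u\cdot g\Big]. \tag{5}
$$
For bounded $U$ we have $\mathcal H(U)\simeq\|U\|^2$, and the right side is $O(\|U\|\,\|P_UU\|)$.

**Lemma (the linear estimate).** *Let $|U|\le K$, and suppose $m:=\|U\|_{L^\infty}+\|\nabla u\|_{L^\infty}\in L^2(0,T)$. There are quadratic forms $Q$ and $E$ with*
$$
\kappa\|\nabla V\|^2-C\|v\|^2\le Q(V)\le C\|V\|_1^2,\qquad E(V)\simeq\|V\|_1^2,
$$
*such that the following holds. If $V=(\sigma,v)\in C_tH^1$, $v\in L^2_tH^2$, and $F=P_UV$ has $\|F\|_*\in L^2(0,T)$, then*
$$
\frac d{dt}Q(V)+\kappa D(V)^2\lesssim\|\nabla v\|^2+m^2\|\nabla V\|^2+\|F\|_*^2, \tag{6}
$$
$$
\frac d{dt}E(V)+\kappa D(V)^2\lesssim m^2\|V\|_1^2+\|F\|_*^2+\|F\|_*\|V\|. \tag{7}
$$
*The forms and the constants depend only on $K,p,\mu,\mu'$.*

*Proof.* Write $F=(f,g)$. The equations are
$$
\sigma_t+\operatorname{div}v=\tilde f,\qquad v_t+c\nabla\sigma-e^{-q}Lv=\tilde g,
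$$
where $\tilde f=f-u\cdot\nabla\sigma$ and $\tilde g=g-u\cdot\nabla v-(p'(e^q)-c)\nabla\sigma$. Thus
$$
\|\tilde f\|+\|\tilde g\|\lesssim r:=\|F\|_*+m\|\nabla V\|.
$$

Test the gradient of the first equation with $c\nu\nabla\sigma$, and the second equation with $-Lv$. The terms $\pm c\nu\langle\nabla\operatorname{div}v,\nabla\sigma\rangle$ cancel. After integration by parts, the transport term in $\tilde f$ contributes $O(\|\nabla u\|_{L^\infty}\|\nabla\sigma\|^2)$. For $\sigma\in H^1$ this is justified as usual by mollification and Friedrichs' commutator lemma. We obtain
$$
\frac12\frac d{dt}\big(c\nu\|\nabla\sigma\|^2+\mathfrak a(v)\big)+e^{-K}\|Lv\|^2\le Cr\big(\|\nabla\sigma\|+\|Lv\|\big).
$$
The equations also give
$$
\begin{aligned}
\frac d{dt}\langle v,\nabla\sigma\rangle+c\|\nabla\sigma\|^2&=\langle e^{-q}Lv+\tilde g,\nabla\sigma\rangle+\langle\operatorname{div}v,\operatorname{div}v-\tilde f\rangle\\
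&\le\frac c2\|\nabla\sigma\|^2+C\big(\|Lv\|^2+\|\nabla v\|^2+r^2\big).
\end{aligned}
$$
Add a small multiple $\delta$ of this to the previous inequality, and apply Young's inequality. This proves (6) for
$$
Q(V)=\tfrac12\big(c\nu\|\nabla\sigma\|^2+\mathfrak a(v)\big)+\delta\langle v,\nabla\sigma\rangle .
$$

Finally, testing the equations with $c\sigma$ and $v$ gives
$$
\frac12\frac d{dt}\big(c\|\sigma\|^2+\|v\|^2\big)+\mathfrak a(v)=c\langle\tilde f,\sigma\rangle+\langle\tilde g+(e^{-q}-1)Lv,v\rangle\lesssim\big(\|F\|_*+mD(V)\big)\|V\|.
$$
Let $E$ be $Q$ plus a large multiple of $c\|\sigma\|^2+\|v\|^2$. Then $\mathfrak a(v)$ absorbs the term $\|\nabla v\|^2$ in (6), and Young's inequality gives (7). ∎

## 3. The planar flow

In this section $U=(q,u)=(\log\eta,\bar u)$, and norms are taken over $\mathbb T$. Multi-indices $\beta=(i,j)$ always satisfy $j\le2$, and $\partial^\beta=\partial_x^i\partial_Y^j$. Set
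$$
N_k(t,Y)=\sum_{|\beta|\le k}\|\partial^\beta U(t,\cdot,Y)\|_1 .
$$

Since $H^1(\mathbb T)$ is an algebra,
$$
\|B(b,V)\|_*\lesssim\|b\|_1\|V_x\|_1. \tag{8}
$$
Let $\Phi$ be smooth and $|\beta|=l\ge1$. Then $\partial^\beta\Phi(U)$ equals $\Phi'(U)\partial^\beta U$ plus terms containing at least two derivatives of $U$, each of order less than $l$. So, whenever $N_{l-1}\lesssim1$,
$$
\|\partial^\beta\Phi(U)\|_1\lesssim N_l,\qquad\text{and}\qquad \|\partial^\beta\Phi(U)\|_1\lesssim N_{l-1}N_l\quad\text{if }\Phi'(0)=0. \tag{9}
$$
By the same chain rule, (H) bounds $N_3(0,\cdot)$ in $L^2\cap L^\infty(\mathbb R)$.

**Proposition.** *Under (H), the planar flow is global for every $Y$. For all $t\ge0$, all $k\le3$ and almost every $Y$,*
$$
N_k(t,Y)\le Ce^{-\alpha t}N_k(0,Y). \tag{10}
$$
*The same holds for $k=4$ if $N_4(0,\cdot)\in L^2(\mathbb R)$.*

We will only need $k=3$. The case $k=4$, combined with the equations, recovers the decay estimates of [LZ, Theorem 1.1].

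*Proof.* Until Step 4, assume that the data are smooth. Mass and momentum are conserved, so
$$
\int\eta\,dx=1,\qquad\int\eta u\,dx=0. \tag{11}
$$
Each component of $U$ therefore vanishes somewhere on $\mathbb T$, and $\|U\|_{L^\infty}\lesssim\|U_x\|$.

**Step 1: Kanel's identity.** Let $z=w+\nu q_x/\eta$. From $\dot q=-w_x$ we get $\eta\,(\partial_t+w\partial_x)(q_x/\eta)=-w_{xx}$, and hence $\eta\dot z=-p(\eta)_x$. Consequently
$$
\frac d{dt}\int\eta\Big(\tfrac12z^2+\psi(q)\Big)=-\int p(\eta)_x(z-w)=-\nu\int p'(\eta)q_x^2 .
$$
Adding (5), we find that $\mathcal K=\mathcal H(U)+\int\eta(\frac12z^2+\psi(q))$ satisfies
$$
\mathcal K'+\mathfrak a(u)+\nu\int p'(\eta)q_x^2=0. \tag{12}
$$
By Cauchy–Schwarz and $\int\eta=1$,
$$
\nu\|q\|_{L^\infty}\le\nu\int|q_x|=\int\eta|z-w|\le2\mathcal K^{1/2}\le2\mathcal K(0)^{1/2}\le C .
$$
Thus $\eta$ is bounded above and below, uniformly in $t$ and $Y$. It follows that $\mathcal K\simeq\|q\|_1^2+\|u\|^2\lesssim\|U_x\|^2$, while the dissipation in (12) is $\simeq\|U_x\|^2$. Therefore
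$$
\|q\|_1+\|u\|\lesssim N_0(0)e^{-\alpha t},\qquad\int\|u_x\|^2\,dt\le C .
$$

**Step 2: the case $k=0$.** Test the velocity component of $P_UU=0$ with $-u_{xx}$, and use $\|w\|_{L^\infty}\le\|u_x\|$:
$$
\frac d{dt}\|u_x\|^2+\kappa\|u_{xx}\|^2\lesssim\|u_x\|^2\,\|u_x\|^2+\|q_x\|^2 .
$$
Here $\|u_x\|\le\|u_{xx}\|$, the coefficient $\|u_x\|^2$ is integrable in time, and $\|q_x\|$ decays exponentially. Gronwall's inequality gives (10) for $k=0$. Integrating in time then gives
$$
\int n^2\,dt\le C,\qquad\text{where } n:=\|q\|_1+\|u\|_2\gtrsim m .
$$

**Step 3: all higher derivatives.** Poincaré's inequality gives $\|V\|_1\lesssim D(V)+|\int V\,dx|$. So (7) implies
$$
\frac d{dt}E(V)+\kappa E(V)\lesssim n^2E(V)+[V]^2,\qquad[V]:=\|P_UV\|_*+\Big|\int V\,dx\Big|. \tag{13}
$$
In particular, if $[V]\le\phi(t)\|V\|_1$ with $\int\phi^2\,dt\le C$, then $\|V(t)\|_1\lesssim e^{-\alpha t}\|V(0)\|_1$.

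Let $\Psi(U)=U-(e^q-1,e^qu)$, so that $\Psi(0)=0$ and $\Psi'(0)=0$. Differentiating $P_UU=0$ and (11) gives
$$
P_U\partial^\beta U=-\sum_{0<\beta'\le\beta}\binom\beta{\beta'}B\big(\partial^{\beta'}b(U),\partial^{\beta-\beta'}U\big),\qquad\int\partial^\beta U\,dx=\int\partial^\beta\Psi(U)\,dx. \tag{14}
$$

First take $V=U_x$, which has mean zero. The first component of $P_UV$ is $-w_xq_x$, and the second is $O\big(|U_x|(|U_x|+|u_{xx}|)\big)$. Hence $[V]\lesssim n\|V\|_1$, and so $\|U(t)\|_2\lesssim e^{-\alpha t}\|U(0)\|_2$. By the local theory, $U$ is global and smooth in $(t,x,Y)$.

Next take $V=U_Y$. By (8) and (14), $[V]\lesssim\|U\|_2\|V\|_1$. Since $\|U\|_2$ decays, this proves (10) for $k=1$.

Now let $2\le k\le4$ and assume (10) for $k-1$, so that $N_{k-1}\lesssim e^{-\alpha t}$. By (8), (9) and (14), for all $|\beta|\le k$,
$$
[\partial^\beta U]\lesssim\sum_{l=1}^kN_lN_{k+1-l}+N_{k-1}N_k\lesssim N_{k-1}N_k .
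$$
Summing (13), we see that $S_k=\sum_{|\beta|\le k}E(\partial^\beta U)\simeq N_k^2$ obeys
$$
S_k'+\kappa S_k\lesssim(n^2+N_{k-1}^2)S_k.
$$
Gronwall's inequality gives (10) for $k$.

**Step 4: general data.** Mollify $(\varsigma_0,\varsigma_0\bar u_0)$ in $x$ and in $Y$ with a nonnegative kernel $\chi_h$. This preserves the lower bound and the integral conditions in (H). By the chain rule, the mollified data satisfy $N_k^h(0,\cdot)\lesssim\chi_h*N_k(0,\cdot)$, so Steps 1–3 apply uniformly in $h$.

The solutions $U^h$ are uniformly Lipschitz in $(t,x,Y)$ and uniformly bounded in $H^4(\mathbb T)$. A subsequence converges locally uniformly, and by interpolation in $C([0,T];H^3(\mathbb T))$ for each $T$ and $Y$. The limit is the global strong solution of (3). By weak lower semicontinuity, (10) holds in $L^2(I)$ for every interval $I\subset\mathbb R$, and hence almost everywhere. ∎

## 4. Proof of the theorem

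From now on norms are taken over $\Omega$, $0<\varepsilon\le1$, and $\lambda=e^{-\alpha t}$ with $\alpha$ from (10).

### Step 1: the approximate solution

Let $Z=(q^a,u^a)=(\log\eta,\bar u)(t,x,\varepsilon y)$. Each $y$-derivative gains a factor $\varepsilon$, and the $L^2(\Omega)$ norm loses a factor $\varepsilon^{-1/2}$. So the proposition with $k=3$ gives
$$
\|(Z,Z_x)\|_{W^{2,\infty}}\lesssim\lambda,\qquad\|(Z_y,Z_{xy})\|_{H^1\cap W^{1,\infty}}+\|\partial_tZ_y\|\lesssim\sqrt\varepsilon\,\lambda, \tag{15}
$$
where the time derivative is computed from (3). Likewise, $Z$ and $Z_x$ are bounded in $H^2$, and their time derivatives in $L^2$, by $C\varepsilon^{-1/2}$. In particular $Z,Z_x\in C_tH^1$.

Because $Z$ solves (3), only the terms with a $y$-derivative survive in the residual $\mathcal R:=P_ZZ$. Its two components are $u^a_2q^a_y+\partial_yu_2^a$ and
$$
u_2^au^a_y+p'(e^{q^a})(0,q^a_y)-e^{-q^a}\big(\mu\partial_y^2u_1^a+\mu'\partial_{xy}u_2^a,\ \nu\partial_y^2u_2^a+\mu'\partial_{xy}u_1^a\big).
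$$
By (15),
$$
\|\mathcal R\|_*+\|\mathcal R_x\|_*\lesssim\sqrt\varepsilon\,\lambda. \tag{16}
$$

### Step 2: the three unknowns

Let $U=(q,u)$ be the maximal strong solution of (1)–(2), defined on $[0,T^*)$. Let $W=U-Z=(q-q^a,R)$, and set
$$
V_0=W,\qquad V_1=W_x,\qquad V_2=U_y,
$$
$$
X^2=\varepsilon+\sum_{i=0}^2\|V_i\|_1^2,\qquad\mathcal D^2=\varepsilon\lambda^2+\sum_{i=0}^2D(V_i)^2 .
$$
Each $V_i$ lies in $C_tH^1$, and its velocity component $v_i$ lies in $L^2_tH^2$ locally in time. So $X$ is continuous. Since $W(0)=0$, (15) gives $X(0)^2\lesssim\varepsilon$.

From $W_y=V_2-Z_y$ and (15) we get
$$
\|W\|_2+\|U_y\|_1\lesssim X,\qquad\|\nabla W\|_1+\|U_y\|_1+\|(R_x,u_y)\|_2+\|\nabla^2R\|_{L^4}\lesssim\mathcal D. \tag{17}
$$
For the last term, use $H^1\subset L^4$ and $\nabla R_y=\nabla u_y-\nabla u^a_y$, noting that (15) bounds $\nabla u_y^a$ in $L^2\cap L^\infty$.

We now work on an interval $[0,T]$ on which $X\le1$. There $U$ and $W$ are uniformly bounded. Put
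$$
G=(\lambda+\mathcal D)X .
$$
Since $u_x=u_x^a+R_x$ and $H^2\subset L^\infty$, we have $m\lesssim\lambda+X+\mathcal D$. Together with (17), this gives
$$
\|\nabla V_0\|+\|V_1\|_1+\|V_2\|_1\lesssim\min(X,\mathcal D),\qquad m\min(X,\mathcal D)\lesssim G. \tag{18}
$$

### Step 3: the sources

Let $d=b(U)-b(Z)$. By the chain rule, $d$ and its first two derivatives are $O(|W|+|\nabla W|+|\nabla W|^2+|\nabla^2W|)$. Hence
$$
\|d\|_2\lesssim X,\qquad\|b(U)_y\|_1\le\|d_y\|_1+\|b(Z)_y\|_1\lesssim X .
$$
From $P_UU=0$ and $P_ZZ=\mathcal R$ we obtain the exact equations
$$
\begin{aligned}
P_UV_0&=-\mathcal R-B(d,Z),\\
P_UV_1&=-\mathcal R_x-B(d_x,Z)-B(d,Z_x)-B(b(Z)_x,W)-\underline{B(d_x,W)},\\
P_UV_2&=-B(b(U)_y,Z)-\underline{B(b(U)_y,W)}.
\end{aligned}
$$

Every term that is not underlined is $O(\lambda X)$ in the norm $\|\cdot\|_*$. This follows from (15), (16), $\sqrt\varepsilon\le X$, and
$$
\|B(b,V)\|_*\lesssim\min\big(\|b\|_1\|\nabla V\|_{W^{1,\infty}},\ \|b\|_{W^{1,\infty}}\|\nabla V\|_1\big).
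$$
For the underlined terms, the embeddings $H^2\subset L^\infty$ and $H^1\subset L^4$ give
$$
\|B(b,W)\|_*\lesssim\|b_1\|_2\|\nabla W\|_1+\|b\|_1\big(\|\nabla W\|_1+\|\nabla^2R\|_{L^4}\big).
$$
In both terms $\|b\|_1\lesssim X$, and $b_1$ is $R_x$ or $u_y$. So both are $O(\mathcal DX)$ by (17). Altogether,
$$
\|P_UV_0\|_*\lesssim\lambda X,\qquad\|P_UV_1\|_*+\|P_UV_2\|_*\lesssim G. \tag{19}
$$

### Step 4: closing the estimate

Apply (6) to $V_0$, and (7) to $V_1$ and $V_2$. By (18) and (19),
$$
\begin{aligned}
\frac d{dt}\big[Q(V_0)+E(V_1)+E(V_2)\big]+\kappa\mathcal D^2&\lesssim\|\nabla R\|^2+\varepsilon\lambda^2+G^2+G\min(X,\mathcal D)\\
&\lesssim\|\nabla R\|^2+\lambda X^2+X\mathcal D^2 .
\end{aligned} \tag{20}
$$

It remains to control $\|\nabla R\|^2$ and $\|W\|^2$. For this, note that $W$ itself solves the Navier–Stokes system up to a decaying source:
$$
P_WW=P_UW-B\big(b(U)-b(W),W\big).
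$$
Indeed $|b(U)-b(W)|\lesssim|Z|\lesssim\lambda$, so (19) gives $\|P_WW\|\lesssim\lambda X$. The energy identity (5), applied to $W$, yields
$$
\frac d{dt}\mathcal H(W)+\mathfrak a(R)\lesssim\lambda X^2. \tag{21}
$$

For a large constant $\Lambda$, put
$$
S=\varepsilon+\Lambda\mathcal H(W)+Q(V_0)+E(V_1)+E(V_2)\simeq X^2 .
$$
Then (20) and (21) give
$$
S'+\kappa\mathcal D^2\le C_1\lambda S+C_1X\mathcal D^2 .
$$
Let $X_*=\min(1,\kappa/(2C_1))$, and suppose $X\le X_*$ on $[0,T]$. The last term is then absorbed on the left. Since $\int_0^\infty\lambda\,dt=1/\alpha$, Gronwall's inequality gives
$$
\sup_{[0,T]}X^2+\int_0^T\mathcal D^2\,dt\le CX(0)^2\le C_2\varepsilon, \tag{22}
$$
with $C_2$ independent of $T$ and $\varepsilon$.

Choose $\varepsilon_0$ so that $X(0)<X_*$ and $C_2\varepsilon\le X_*^2/4$ for $\varepsilon\le\varepsilon_0$. By continuity, $X$ never reaches $X_*$, so (22) holds for all $T<T^*$. Then $\|U\|_2\le\|W\|_2+\|Z\|_2$ stays bounded, and hence $T^*=\infty$. Uniqueness is part of the local theory.

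### Step 5: the error bound

We have $\varrho=e^q-e^{q^a}$ and $\nabla\varrho=e^q\nabla(q-q^a)+\varrho\nabla q^a$. So (15) and (17) give
$$
\|(\varrho,R)\|_2\lesssim X,\qquad\|\nabla(\varrho,R)\|_1\lesssim\lambda X+\mathcal D .
$$

The material derivatives can be read off from the equations. By the definition of $P_U$,
$$
\|\dot v_i\|\lesssim\|P_UV_i\|_*+D(V_i).
$$
For $i=0$, this gives $\|\dot R\|\lesssim\lambda X+\min(X,\mathcal D)$. For $i=1,2$, it gives $\|\dot v_i\|\lesssim\lambda X+\mathcal D$. Moreover,
$$
\partial_x\dot R=\dot v_1+u_x\cdot\nabla R,\qquad\partial_y\dot R=\dot v_2+u_y\cdot\nabla R-(\partial_t+u\cdot\nabla)u^a_y .
$$
So (15) and (18) give $\|\nabla\dot R\|\lesssim\lambda X+\mathcal D$.

The left side of (4) is therefore at most $C\big(\sup_tX^2+\int_0^\infty\mathcal D^2\,dt\big)$, which is at most $C\varepsilon$ by (22). ∎

**Remark.** The condition $W(0)=0$ was used only to bound $X(0)$. So the theorem still holds if (2) is perturbed by any element of $H^2(\Omega)$ of norm $\delta\le\delta_0$, where $\delta_0>0$ does not depend on $\varepsilon$. The right side of (4) then becomes $C(\varepsilon+\delta^2)$.
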